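\documentclass{amsart}
\usepackage{amssymb}
\title{The duality of conformally flat manifolds via a Legendre transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Lor}{\boldsymbol{L}}
\newcommand{\E}{\mathcal E}
\newcommand{\Reg}{\mathcal R}
\newcommand{\GCF}{\mathcal{GCF}}
\newcommand{\MFr}{\mathcal M^*_{Fr}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
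Liu, Umehara and Yamada showed that a conformally flat metric $g$ with
non-degenerate Schouten tensor $A$ has a dual metric
$\check g=Ag^{-1}A$, which is conformally flat and has the same Schouten
tensor. They extended this duality to metrics with singular points and
described it by frontals in the lightcone, in hyperbolic space and in
de Sitter space. We give a short proof of these results. A Legendre-type
transformation of the conformal factor of $g$ gives conformal coordinates
for $\check g$ explicitly, and the duality of metrics then follows from
the product rule. The proof uses neither the Weyl--Schouten theorem nor
the Gauss and Codazzi equations. The duality is proved at once for all
dimensions $n\ge3$ and all signatures.
\end{abstract}

\maketitle

\section{Introduction}
Let $g$ be a conformally flat metric on a manifold $M^n$ $(n\ge3)$, and
$A$ its Schouten tensor. By Brinkmann \cite{Br} and Asperti--Dajczer
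\cite{AD}, $g$ is locally the metric of a hypersurface in the lightcone
$Q^{n+1}_+$, whose second fundamental form is $A$ up to sign. Such
hypersurfaces occur in dual pairs (Izumiya \cite{I}, Liu--Jung \cite{LJ},
Espinar--G\'alvez--Mira \cite{EGM}). Working with hypersurfaces in the
hyperbolic space $H^{n+1}$, the authors of \cite{EGM} proved that if $A$
is non-degenerate, there is a second conformally flat metric whose
Schouten eigenvalues are, up to normalization, the reciprocals of those
of $g$.

Liu, Umehara and Yamada \cite{LUY} identified this metric as
$\check g=Ag^{-1}A$ and showed that its Schouten tensor is again $A$. They
also proved that the duality is an involution on a class of conformally
flat manifolds with singular points, and that it comes from a two-fold map
onto a space of frontals in $H^{n+1}$. Their proof uses the Gauss equation
of frontal bundles, the Weyl--Schouten theorem and the realization theorem
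of \cite{SUY}. They note that the statement on $\check g$ can also be
checked by direct calculation. The natural calculation uses the Codazzi
equation for $A$ to compare the connections and curvature tensors of $g$
and $\check g$ (cf.\ \cite[Lemma 2.2]{Q}), and again ends with the
Weyl--Schouten theorem. In both arguments, conformal coordinates for
$\check g$ are supplied by an existence theorem, whose hypotheses differ
for $n=3$ and $n\ge4$.

In this paper we write these coordinates down. If $g=|dx|^2/u^2$, set
\[
  v:=\frac{2u}{|\nabla u|^2},\qquad y:=x-v\,\nabla u .
\]
One differentiation gives
\begin{equation}\label{eq:intro}
  \check g=\frac{|dy|^2}{v^2},\qquad
  A=-\frac{dx\cdot dy+du\otimes dv}{uv}.
\end{equation}
The first formula shows that $\check g$ is conformally flat. Since the
transformation $(x,u)\mapsto(y,v)$ is an involution, the second shows that
$g$ and $\check g$ have the same Schouten tensor. To pass through singular
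points, we only add that a connection which is flat on a dense set is flat
everywhere. No integrability condition has to be computed. Besides the
basic properties of metrics and connections, we quote just the formula for
the Ricci tensor of $|dx|^2/u^2$, and the triviality of flat connections
on simply connected manifolds.

The theorems below are those of \cite{LUY}. Our contribution is the proof
by \eqref{eq:intro}, and its ingredients have the following origins. The
transformation is a flat version of the Legendre-type transformation of
reflector design \cite{GW,W}; the resemblance between reflector equations
and Schouten tensor equations is pointed out in \cite{S}. It is also the
lightcone duality of \cite{I,LJ,EGM} read in a flat chart.
Lemma~\ref{lem:cone} is essentially the result of \cite{Br,AD}, which we
reprove. The connection \eqref{eq:tractor} is Thomas's tractor connection
\cite{BEG}. The separate results of \cite{LUY} on surfaces and on
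conformal changes are not treated here.

\section{The dual metric and GCF-manifolds}\label{sec:statements}
Throughout, $M^n$ is connected, $n\ge3$, and all maps are smooth. Until
Section~\ref{sec:hyperbolic}, metrics may have any signature
(cf.\ \cite[Remark 2.6]{LUY}). We give $\R^n$ an inner product $a\cdot b$
of that signature and write $|a|^2=a\cdot a$. For $\R^n$-valued $1$-forms,
$\alpha\cdot\beta$ denotes the tensor $(X,Y)\mapsto\alpha(X)\cdot\beta(Y)$.

A metric $g$ is \emph{conformally flat} if locally $g=|dx|^2/u^2$, where
$x$ is a local diffeomorphism into $\R^n$ and $u$ is a nowhere vanishing
function. Let $S_g$ be the scalar curvature of $g$. The \emph{Schouten
tensor} $A$, the endomorphism $\hat A$ and the \emph{dual metric}
$\check g$ are defined by
\begin{gather*}
  A:=\frac1{n-2}\Bigl(\Ric_g-\frac{S_g}{2(n-1)}\,g\Bigr),\\
  g(X,\hat AY):=A(X,Y),\qquad \check g(X,Y):=g(\hat AX,\hat AY).
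\end{gather*}
In components, $\check g_{ij}=\sum_{a,b}A_{ia}A_{jb}g^{ab}$.

\begin{defi}[\cite{SUY,LUY}]
A \emph{coherent tangent bundle} $(M^n,\E,\inner{~}{~},D,\phi)$ consists
of a rank $n$ vector bundle $\E$ with a metric $\inner{~}{~}$, a metric
connection $D$, and a homomorphism $\phi:TM^n\to\E$ such that
\begin{equation}\label{eq:c}
  D_X\phi(Y)-D_Y\phi(X)=\phi([X,Y]).
\end{equation}
The \emph{regular set} $\Reg$ is the set where $\phi$ is bijective, and
the other points are \emph{singular}. We have a \emph{GCF-manifold}
(generalized conformally flat manifold) if $\Reg$ is dense and
$g:=\phi^*\inner{~}{~}$ is conformally flat on $\Reg$. Let
$\Reg^*\subset\Reg$ be the set where $A$ is non-degenerate. The
GCF-manifold is \emph{admissible} if $\Reg^*$ is dense and
$\phi\circ\hat A$ extends smoothly from $\Reg$ to a homomorphism
$\check\phi:TM^n\to\E$.
\end{defi}

On $\Reg$, the pull-back of $D$ by $\phi$ is metric and, by \eqref{eq:c},
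torsion free. So it is the Levi-Civita connection of $g$.

\begin{thm}[{\cite[Theorem 2.3]{LUY}}]\label{thm:1}
For any GCF-manifold, $\check g$ is a conformally flat metric on $\Reg^*$,
and its Schouten tensor is $A$.
\end{thm}

Since $A(X,Y)=\check g(X,\hat A^{-1}Y)$, this gives:

\begin{cor}[\cite{EGM}]
The eigenvalues of the Schouten tensors of $g$ and $\check g$, each taken
with respect to its own metric, are reciprocal.
\end{cor}

\begin{thm}[{\cite[Theorem 2.5]{LUY}}]\label{thm:2}
If $(M^n,\E,\inner{~}{~},D,\phi)$ is an admissible GCF-manifold, then so
is its \emph{dual} $(M^n,\E,\inner{~}{~},D,\check\phi)$, and
$\check{\check\phi}=\phi$.
\end{thm}

These are proved in Sections~\ref{sec:legendre} and~\ref{sec:cone},
respectively. The two-fold map is the subject of
Section~\ref{sec:hyperbolic}.

\section{Legendre pairs}\label{sec:legendre}
Let $g=|dx|^2/u^2$, and let $w$ be the gradient of $u$ in the coordinates
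$x$, so that $du=w\cdot dx$ and $\Hess u=dx\cdot dw$. The standard formula
for a conformal change \cite[Theorem 1.159]{Be} reads
\[
  \Ric_g=(n-2)\frac{\Hess u}{u}
   +\Bigl(\frac{\operatorname{Trace}\Hess u}{u}
          -(n-1)\frac{|w|^2}{u^2}\Bigr)|dx|^2,
\]
the trace being taken with respect to $|dx|^2$. Hence
\begin{equation}\label{eq:theta}
  A=\frac{dx\cdot\theta}{u},\qquad\text{where}\quad
  \theta:=dw-\frac{|w|^2}{2u}\,dx .
\end{equation}
In other words $dx\circ\hat A=u\,\theta$, and so $\check g=|\theta|^2$.

\begin{defi}
Two maps $(x,u)$ and $(y,v)$ from an open subset of $M^n$ to
$\R^n\times(\R\setminus\{0\})$ form a \emph{Legendre pair} if
\begin{equation}\label{eq:L}
  2uv=|x-y|^2,\qquad v\,du=(x-y)\cdot dx,\qquad u\,dv=(y-x)\cdot dy .
\end{equation}
\end{defi}

This system is symmetric in $(x,u)$ and $(y,v)$. Its third equation
follows from the second and the derivative of the first.

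\begin{lem}\label{lem:exist}
Near any point $p$, a conformally flat metric can be written as
$|dx|^2/u^2$, where $(x,u)$ belongs to a Legendre pair.
\end{lem}

\begin{proof}
Write $g=|dx|^2/u^2$. If $|w|^2\ne0$ at $p$, then $v:=2u/|w|^2$ and
$y:=x-vw$ satisfy the first two equations of \eqref{eq:L}.

If $|w|^2=0$ at $p$, translate $x$ so that $x(p)$ is a small non-null
vector, and replace $(x,u)$ by $(x,u)/|x|^2$. This inversion preserves
$|dx|^2/u^2$ and replaces $|w|^2$ by $\bigl|w-2ux/|x|^2\bigr|^2$. At $p$
the latter equals $4u(u-w\cdot x)/|x|^2\ne0$, so the first case applies.
\end{proof}

The next lemma is the main calculation of this paper.

\begin{lem}\label{lem:key}
Let $(x,u)$, $(y,v)$ be a Legendre pair, where $x$ is a local
diffeomorphism. Then the dual metric and the Schouten tensor of
$g=|dx|^2/u^2$ are
\begin{equation}\label{eq:key}
  \check g=\frac{|dy|^2}{v^2},\qquad
  A=-\frac{dx\cdot dy+du\otimes dv}{uv}.
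\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:L}, we have
\[
  vw=x-y,\qquad |w|^2=\frac{2u}{v},\qquad w\cdot dy=-\frac uv\,dv .
\]
The second relation gives $\theta=dw-dx/v$, so differentiating the first
gives
\[
  -v\,\theta=dy+w\,dv .
\]
Taking the inner product with $dx$ and using \eqref{eq:theta}, we get the
formula for $A$. Taking the square, we get
\[
  v^2\check g=|dy|^2-\frac{2u}{v}\,dv^2+\frac{2u}{v}\,dv^2=|dy|^2 .
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Near a point of $\Reg^*$, take a Legendre pair as in
Lemma~\ref{lem:exist}. Since $\check g=|dy|^2/v^2$ is non-degenerate, $y$
is a local diffeomorphism and $\check g$ is conformally flat. Now apply
Lemma~\ref{lem:key} with $(x,u)$ and $(y,v)$ interchanged. It shows that
the Schouten tensor of $\check g$ is the transpose of $A$, which is $A$.
\end{proof}

\begin{ex}
For the unit sphere, $u=(1+|x|^2)/2$. Then $y=-x/|x|^2$ is the antipodal
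map and $v=1+|y|^2$. Thus $\check g=g/4$, in agreement with $A=g/2$.
\end{ex}

\section{Singular points and frontals in the lightcone}\label{sec:cone}
Let $V:=\R\oplus\R^n\oplus\R$, with the quadratic form $2ab+|s|^2$ at
$(a,s,b)$. Two maps $\xi,\eta:M^n\to V$ form a \emph{dual pair} if
\[
  \inner{\xi}{\xi}=\inner{\eta}{\eta}=0,\qquad \inner{\xi}{\eta}=1,\qquad
  \inner{d\xi}{\eta}=\inner{\xi}{d\eta}=0 .
\]
This condition is symmetric in $\xi$ and $\eta$. The forms $d\xi$ and
$d\eta$ take values in the rank $n$ bundle
$\E_{\xi,\eta}:=\{\xi,\eta\}^\perp$. Projecting $d$ to this bundle gives a
metric connection $D^\top$, and each section $t$ satisfies
\begin{equation}\label{eq:split}
  dt=D^\top t-\inner{d\eta}{t}\xi-\inner{d\xi}{t}\eta .
\end{equation}
Both $d\xi$ and $d\eta$ satisfy \eqref{eq:c} for $D^\top$, because they
are exact. So each of them makes $\E_{\xi,\eta}$ a coherent tangent
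bundle.

\begin{lem}\label{lem:cone}
Let $(\xi,\eta)$ be a dual pair. On the regular set of $d\xi$, the metric
$g=\inner{d\xi}{d\xi}$ is conformally flat and $d\eta=d\xi\circ\hat A$.
Every conformally flat metric arises locally in this way.
\end{lem}

\begin{proof}
Put $P(x):=(1,x,-|x|^2/2)$, so that $\inner{P(x)}{P(y)}=-|x-y|^2/2$. Null
vectors with non-zero first components can be written as
\begin{equation}\label{eq:chart}
  \xi=P(x)/u,\qquad \eta=-P(y)/v .
\end{equation}
Any dual pair has this form near a given point $p$, after a linear
isometry of $V$. Indeed, for a non-null $s\perp\xi(p),\eta(p)$, the null
vector $\xi(p)+s-\frac12\inner ss\eta(p)$ is orthogonal to neither
$\xi(p)$ nor $\eta(p)$, and we move it to $(0,0,1)$.

For maps of the form \eqref{eq:chart}, the conditions $\inner\xi\eta=1$
and $\inner{d\xi}{\eta}=0$ are the first two equations of \eqref{eq:L}. So
they form a dual pair exactly when $(x,u)$, $(y,v)$ is a Legendre pair. In
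that case, taking inner products of $dP(x)=\xi\,du+u\,d\xi$ with itself
and with $dP(y)=-\eta\,dv-v\,d\eta$, we get
\[
  |dx|^2=u^2\inner{d\xi}{d\xi},\qquad
  dx\cdot dy=-du\otimes dv-uv\inner{d\xi}{d\eta}.
\]
On the regular set, $g$ is therefore conformally flat, and
$A=\inner{d\xi}{d\eta}$ by Lemma~\ref{lem:key}. Since $d\xi$ maps onto
$\E_{\xi,\eta}$ there, this means $d\eta=d\xi\circ\hat A$. The last
assertion follows from Lemma~\ref{lem:exist}.
\end{proof}

A \emph{realization} of an admissible GCF-manifold is a dual pair
$(\xi,\eta)$ together with an isomorphism $\iota:\E\to\E_{\xi,\eta}$ that
preserves the metrics and the connections and satisfies
$\iota\circ\phi=d\xi$ and $\iota\circ\check\phi=d\eta$.

\begin{prop}\label{prop:real}
If $M^n$ is simply connected, every admissible GCF-manifold over $M^n$ has
a realization, which is unique up to a linear isometry of $V$.
\end{prop}

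\begin{proof}
Give the bundle $\R\oplus\E\oplus\R$ the metric $2ab+\inner ss$ and the
metric connection
\begin{equation}\label{eq:tractor}
  \tilde D(a,s,b):=\bigl(da-\inner{\check\phi}{s},\;
     Ds+a\phi+b\check\phi,\; db-\inner{\phi}{s}\bigr).
\end{equation}
By \eqref{eq:split}, a realization over an open set gives an isometric
trivialization
\[
  T(a,s,b):=a\xi+\iota(s)+b\eta
\]
that carries $\tilde D$ to $d$. Conversely, \eqref{eq:tractor} shows that
any such $T$ gives a realization, namely $\xi=T(1,0,0)$, $\eta=T(0,0,1)$
and $\iota=T|_\E$.

Near each point of $\Reg$ a realization exists. Take a dual pair inducing
$g$ by Lemma~\ref{lem:cone}, and set $\iota:=d\xi\circ\phi^{-1}$. This is
an isometry. It preserves the connections, since both correspond to the
Levi-Civita connection of $g$, and
$\iota\circ\check\phi=d\xi\circ\hat A=d\eta$.

Thus $\tilde D$ is flat on the dense set $\Reg$, and hence on $M^n$. A
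flat connection over a simply connected manifold has a global parallel
frame, determined by its value at one point
\cite[Chapter II, Section 9]{KN}. Since $\tilde D$ is metric, this gives a
global $T$, unique up to a linear isometry of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The assertion is local, so by Proposition~\ref{prop:real} we may assume
that $\phi=d\xi$ and $\check\phi=d\eta$ for a dual pair $(\xi,\eta)$. Then
$\check\phi$ satisfies \eqref{eq:c}. Let $\check\Reg$ be its regular set.
Since $\check\phi=\phi\circ\hat A$ on $\Reg$, the set
$\Reg\cap\check\Reg$ equals $\Reg^*$ and is dense.

Apply Lemma~\ref{lem:cone} to $(\eta,\xi)$. The metric
$\check\phi^*\inner{~}{~}$ is conformally flat on all of $\check\Reg$, and
its Schouten endomorphism $\hat B$ satisfies $\check\phi\circ\hat B=\phi$
there. So $\hat B$ is invertible on the dense set $\Reg\cap\check\Reg$,
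and $\check\phi\circ\hat B$ has the smooth extension $\phi$. Hence the
dual is an admissible GCF-manifold, and $\check{\check\phi}=\phi$.
\end{proof}

\section{Frontals in $H^{n+1}$ and in $S^{n+1}_1$}\label{sec:hyperbolic}
Now let the metrics be positive definite and $M^n$ simply connected. Then
$V$ is the Lorentz--Minkowski space $\Lor^{n+2}$, in which we take
standard coordinates $(z^0,\dots,z^{n+1})$. The lightcone $Q^{n+1}_+$ and
the hyperbolic space $H^{n+1}$ are given by $\inner zz=0$ and
$\inner zz=-1$, with $z^0>0$. The de Sitter space $S^{n+1}_1$ is given by
$\inner zz=1$. Its isometry group is the Lorentz group
$O=O^+\times\{\pm1\}$, where $O^+$ is the subgroup preserving $Q^{n+1}_+$
and $H^{n+1}$.

Under the substitution
\[
  f:=\frac{\xi-\eta}{\sqrt2},\qquad \nu:=\frac{\xi+\eta}{\sqrt2},
\]
the equations of a dual pair become
\begin{equation}\label{eq:fnu}
  \inner ff=-1,\qquad \inner\nu\nu=1,\qquad
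  \inner f\nu=\inner{df}{\nu}=0,
\end{equation}
and $f$ lies in $H^{n+1}$ if and only if $\xi$ lies in $Q^{n+1}_+$. We
regard a frontal as a map together with its Legendrian lift. Since $M^n$
is simply connected, normal fields can be chosen globally, and the three
kinds of frontals are as follows:
\begin{itemize}
\item a \emph{spacelike frontal in $Q^{n+1}_+$} is a dual pair with
      $\xi$ in $Q^{n+1}_+$;
\item a \emph{frontal in $H^{n+1}$} is a solution of \eqref{eq:fnu} with
      $f$ in $H^{n+1}$, the normal $\nu$ being taken up to sign;
\item a \emph{spacelike frontal in $S^{n+1}_1$} is a solution of
      \eqref{eq:fnu}, the normal $f$ being taken up to sign.
\end{itemize}
The \emph{Gauss maps} $G_\pm:M^n\to S^n$ are defined by $\xi=\xi^0(1,G_+)$
and $\eta=\eta^0(1,G_-)$. Since
\begin{equation}\label{eq:gauss}
  \inner{d\xi}{d\xi}=(\xi^0)^2|dG_+|^2,\qquad
  \inner{d\eta}{d\eta}=(\eta^0)^2|dG_-|^2,
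\end{equation}
their regular sets are those of $d\xi$ and $d\eta$. For $N=Q^{n+1}_+$,
$H^{n+1}$ or $S^{n+1}_1$, let $\MFr(M^n,N)$ be the set of congruence
classes of the above frontals for which both Gauss maps have dense regular
sets. Let $\GCF(M^n)$ be the set of isomorphism classes of admissible
GCF-manifolds over $M^n$.

\begin{thm}[{cf.\ \cite[Theorem 4.2]{LUY}}]\label{thm:3}
Let $M^n$ $(n\ge3)$ be simply connected. Taking realizations gives a
bijection $\GCF(M^n)\to\MFr(M^n,Q^{n+1}_+)$ and surjections
\[
  \Psi:\GCF(M^n)\to\MFr(M^n,H^{n+1}),\qquad
  \Psi^*:\GCF(M^n)\to\MFr(M^n,S^{n+1}_1).
\]
Both $\Psi$ and $\Psi^*$ are two-fold: each fiber consists exactly of the
class of an admissible GCF-manifold and the class of its dual. An
admissible GCF-manifold is free of singular points exactly when $G_+$ is
an immersion.
\end{thm}

\begin{proof}
Let $\mathcal P$ be the set of dual pairs for which $d\xi$ and $d\eta$
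have dense regular sets. By Lemma~\ref{lem:cone}, each such pair realizes
the admissible GCF-manifold $(M^n,\E_{\xi,\eta},\inner{~}{~},D^\top,d\xi)$.
Proposition~\ref{prop:real} then identifies $\GCF(M^n)$ with
$\mathcal P/O$. Using $-1\in O$ to put $\xi$ in $Q^{n+1}_+$, we identify
$\mathcal P/O$ with $\MFr(M^n,Q^{n+1}_+)$.

The duality interchanges $\xi$ and $\eta$. It therefore sends $(f,\nu)$ to
$(-f,\nu)$, which is equivalent to $(f,-\nu)$ under $-1\in O$. So
forgetting the sign of either normal is the same as passing to the
quotient by the duality. This proves the assertion on $\Psi$ and $\Psi^*$.
The last assertion follows from \eqref{eq:gauss}.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:3} makes three points of \cite[Theorem 4.2]{LUY} precise.
\begin{enumerate}
\item The two classes in a fiber may coincide. This happens for the sphere
      of curvature $2$, where $\check\phi=\phi$.
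\item The Legendrian lift must be kept as part of a frontal. It is
      determined by $f$ when $f$ is an immersion on a dense set, but in
      the example just given $f$ is constant.
\item The targets consist of frontals, as in the abstract of \cite{LUY},
      and not only of wave fronts. The wave fronts, for which $(f,\nu)$ is
      an immersion, correspond exactly to the admissible GCF-manifolds
      with $\Ker\phi\cap\Ker\check\phi=\{0\}$ everywhere. This condition
      fails for the pull-back of the unit sphere by a map with a fold.
\end{enumerate}
\end{rmk}

\end{document}
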